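\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\FP}{FP}

\title{A short proof of Gersten's subgroup theorem\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Bader, Kropholler and Vankov extended a theorem of Gersten to all
rings $R$: in a hyperbolic group of cohomological dimension 2 over $R$, the
hyperbolic subgroups are exactly those of type $\FP_2(R)$. We give a short
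proof that uses only Schanuel's lemma and the linear Dehn function of the
ambient group. We fill loops rather than arbitrary cycles, and deduce that
triangles are slim by counting winding numbers.
\end{abstract}

\section{Introduction}

A subgroup of a hyperbolic group can fail to be hyperbolic even if it is
finitely generated \cite{Rips}, is finitely presented \cite{Brady}, or has a
finite classifying space \cite{IMM}.

Dimension 2 is more rigid. Gersten \cite{Ger} proved that hyperbolicity
passes from a group with $\cd_\bbZ=2$ to its subgroups of type
$\FP_2(\bbZ)$. Under the assumption $\cd_\bbQ=2$, Arora and
Mart\'inez-Pedroza \cite{AMP} treated finitely presented subgroups, and
Petrosyan and Vankov \cite{PV} treated those of type $\FP_2(\bbQ)$. The
general statement is due to Bader, R.~Kropholler and Vankov \cite{BKV}, and
our purpose is to give it a simpler proof.

\begin{maintheorem}
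Let $R$ be a non-zero unital ring and $G$ a hyperbolic group with
$\cd_R(G)\leq 2$. A subgroup of $G$ is hyperbolic precisely when it is of
type $\FP_2(R)$.
\end{maintheorem}

The proof in \cite{BKV} has three parts. First, every $1$-cycle over $R$ in a
Rips complex of $G$ is shown to have a filling of linear size. This takes a
case analysis, followed by invariance results for filling functions. Next,
the bound is transferred to the subgroup using the filling norms and
algebraic mapping cylinders of \cite{AMP}. Finally, hyperbolicity comes from
a criterion of Kielak and P.~Kropholler \cite[Proposition 4.1]{KK}, which is
proved by cutting a triangle down to a hexagon or a quadrilateral and peeling
a filling layer by layer.

Here the first part disappears. We only ever fill loops, and for those the
ordinary Dehn function of $G$ is enough. The second part becomes a single
identity, obtained by retracting one Cayley graph onto another. In place of
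the third we give a direct count with no division into cases: a triangle that
is far from slim produces a loop of length $O(r)$ and area of order at least
$r^2$, with $r$ large. We use no result of \cite{BKV}, \cite{AMP} or
\cite{KK}. The bounds in \cite{BKV} for general cycles and in higher
dimensions are bypassed, not reproved.

Several of the ideas are borrowed. Combining projectivity of the cycle module
with a retraction goes back to Gersten \cite{Ger}, and
Proposition~\ref{prop:subgroup} is a streamlined form of that argument as
developed in \cite{HMP} and \cite[Lemmas 2.7 and 2.9]{AMP}. That loops
suffice in the criterion of \cite{KK} is noted, for another purpose, in
\cite[Section 5]{BKV}. In our proof of that criterion, the broken geodesic is
the one used by Masur and Minsky \cite{MM} to deduce hyperbolicity from
stability of quasigeodesics (see also \cite{Bonk}), and the loop is chosen as
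in the usual proof of the Morse lemma \cite[Theorem III.H.1.7]{BH}. The count
is a discrete form of Besicovitch's inequality, related to the rectangle
inequality of \cite{Bow} and \cite[Section 5]{BKV}.

Section~\ref{sec:loops} fixes conventions and states the two textbook facts
that we need. Section~\ref{sec:subgroups} proves an isoperimetric inequality
for loops in the subgroup. Section~\ref{sec:slim} shows that this inequality
forces hyperbolicity, and ends with Theorem~\ref{thm:main}.

\section{Isoperimetric inequalities for loops}\label{sec:loops}

We fix a ring $R$ with $1\neq0$, not necessarily commutative. Modules are
left modules, chains have coefficients in $R$, and $Z_1$ denotes the module
of $1$-cycles. Graphs carry the path metric $d$ in which edges have length
$1$. A \emph{loop} is a closed edge path. We write $|\gamma|$ for the length
of a loop $\gamma$, and also regard $\gamma$ as a $1$-cycle by summing the
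oriented edges that it traverses.

A connected graph is \emph{hyperbolic} if, for some $\delta$, each side of
each geodesic triangle lies within distance $\delta$ of the union of the
other two. As usual, at the cost of changing $\delta$, it suffices to check
this at the vertices of triangles whose corners are vertices.

\begin{definition}
Let $K,L\geq1$. A connected graph $\Lambda$ satisfies the
\emph{$(K,L)$-loop inequality over $R$} if every loop $\gamma$ is equal in
$C_1(\Lambda)$ to an $R$-linear combination of at most $K|\gamma|$ loops,
each of length at most $L$.
\end{definition}

We will use the following standard facts.

\begin{itemize}
\item[(F1)] A hyperbolic group has, on any finite generating set, a finite
presentation with linear Dehn function. That is, for some $C$, every loop
$\gamma$ in the Cayley graph bounds a van Kampen diagram with at most
$C|\gamma|$ two-cells \cite[Theorem III.$\Gamma$.2.6]{BH}.

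\item[(F2)] Let $P_{n-1}\to\dots\to P_0\to R\to0$ be an exact sequence of
$RG$-modules with each $P_i$ finitely generated and projective. By Schanuel's
lemma, the kernel of the leftmost map is projective if $\cd_R(G)\leq n$, and
is finitely generated if $G$ is of type $\FP_n(R)$
\cite[VIII.2.1 and VIII.4.3]{Brown}.
\end{itemize}

When $n=2$ we apply (F2) to the sequence
$C_1(\Gamma)\to C_0(\Gamma)\to R\to0$, where $\Gamma$ is the Cayley graph for
a finite generating set. The kernel is then $Z_1(\Gamma)$.

The case $n=1$ shows that a group $H$ of type $\FP_2(R)$ is finitely
generated. Indeed, the augmentation ideal of $RH$ is finitely generated, so
it is generated by the elements $t-1$ for $t$ in some finite set
$T\subseteq H$. This says that $\widetilde H_0(\Cay(H,T);R)=0$, and so
$\Cay(H,T)$ is connected.

\section{Retracting onto a subgroup}\label{sec:subgroups}

This section contains our only use of the cohomological dimension.

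\begin{proposition}\label{prop:subgroup}
Let $G$ be a hyperbolic group with $\cd_R(G)\leq2$, and let $H<G$ be of type
$\FP_2(R)$, with finite generating set $T$. Then $\Lambda=\Cay(H,T)$
satisfies the $(K,L)$-loop inequality over $R$ for some $K$ and $L$.
\end{proposition}

\begin{proof}
Extend $T$ to a finite generating set of $G$, so that $\Lambda$ is a subgraph
of the resulting Cayley graph $\Gamma$. Let $X\supseteq\Gamma$ be the
universal cover of the presentation complex given by (F1).

There is an $H$-equivariant map $\rho\colon\Gamma\to\Lambda$ which is the
identity on $\Lambda$ and sends vertices to vertices and edges to edge paths.
Indeed, $H$ acts freely on the vertices and edges of $\Gamma$, and $\Lambda$
is connected. So we may choose an image for one vertex in each orbit outside
$\Lambda$, extend equivariantly, and then do the same for edges.

As $X$ is simply connected, $\partial\colon C_2(X)\to Z_1(\Gamma)$ is onto.
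By (F2) its target is projective, so it has an $RG$-linear section $s$. Given
a loop $\gamma$ in $\Lambda$, write $s(\gamma)=\sum_{k=1}^m a_kD_k$ with
distinct $2$-cells $D_k$ and non-zero $a_k\in R$. Then
\begin{equation}\label{eq:decomposition}
\gamma=\rho(\gamma)=\rho(\partial s(\gamma))
=\sum_{k=1}^m a_k\,\rho(\partial D_k),
\end{equation}
and each $\rho(\partial D_k)$ is a loop in $\Lambda$. It remains to bound the
number and the lengths of these loops.

There are finitely many $G$-orbits of $2$-cells, so there is an $M$ such that
$s(\partial D)$ involves at most $M$ cells for every $2$-cell $D$. By (F1),
$\gamma$ is a sum of at most $C|\gamma|$ cycles of the form $\pm\partial D$.
Hence $m\leq CM|\gamma|$.

By (F2), $Z_1(\Lambda)$ is generated over $RH$ by finitely many cycles, and
their images under $s$ involve only a finite set $\mathcal D$ of $2$-cells.
Since $s$ is $RH$-linear, every $D_k$ is an $H$-translate of a cell in
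$\mathcal D$. As $\rho$ is equivariant, the loops in
\eqref{eq:decomposition} have length at most
$\max_{D\in\mathcal D}|\rho(\partial D)|$, which does not depend on $\gamma$.
\end{proof}

\section{The loop inequality implies hyperbolicity}\label{sec:slim}

We now prove the criterion of Kielak and Kropholler in the form that we need.
No group action is involved.

\begin{theorem}\label{thm:slim}
Let $\Lambda$ be a connected graph satisfying the $(K,L)$-loop inequality
over $R$. In any geodesic triangle whose corners $x,y,z$ are vertices, every
vertex of $[x,y]$ is within $28KL^2$ of $[x,z]\cup[y,z]$. In particular,
$\Lambda$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $w$ be a vertex of $[x,y]$ closest to $z$. Let $\sigma$ be the path that
follows $[x,y]$ from $x$ to $w$ and then a geodesic $[w,z]$. We will show
that every vertex of $\sigma$ is within $28KL^2$ of $[x,z]$. Exchanging $x$
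and $y$ then deals with the rest of $[x,y]$.

Define a height function on the vertices of $\Lambda$ by
\[
\phi(v)=d(v,x)+2\,d(v,[x,y]).
\]
It takes integer values and changes by at most $3$ across any edge. It also
\emph{strictly increases along $\sigma$}. Indeed, each step along $[x,w]$
raises the first term by $1$ while the second stays zero. On $[w,z]$ we have
$d(v,[x,y])=d(v,w)$ by the choice of $w$, so each step raises the second term
by $2$ and lowers the first by at most $1$.

Let $p$ be a vertex of $\sigma$ whose distance $r$ from $[x,z]$ is maximal.
We may assume that $r\geq1$. For $1\leq i\leq r$, let $B_i$ be the set of
vertices at distance less than $i$ from $p$. Thus $[x,z]$ misses $B_r$.

\medskip
\noindent\textbf{Step 1: a short loop through $p$.}
Follow $\sigma$ from $p$ for $6r$ steps in each direction, stopping early on
reaching $x$ or $z$, and call the resulting subpath $\tau$. Since $x$ and $z$
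lie outside $B_r$, it has at least $r$ edges on each side of $p$.

Join each end of $\tau$ to $[x,z]$ by a shortest path. These two paths have
length at most $r$ by the choice of $p$, and they miss $B_r$. Indeed, at an
end equal to $x$ or $z$ the path is constant. At any other end, $\phi$
differs from $\phi(p)$ by at least $6r$, so that end is at distance at least
$2r$ from $p$.

We now have a path of length at most $14r$ with both ends on the geodesic
$[x,z]$. Closing it up along $[x,z]$ gives a loop $\gamma$ with
$|\gamma|\leq28r$, which consists of $\tau$ followed by a path missing $B_r$.

\medskip
\noindent\textbf{Step 2: counting winding numbers.}
For integers $1\leq i\leq r$ and $j$, and an oriented edge $e$ from $u$ to
$v$, put
\[
c_{ij}(e)=
\begin{cases}
\phantom{-}1 & \text{if $e$ has an endpoint in $B_i$ and $\phi(u)\leq j<\phi(v)$,}\\
-1 & \text{if $e$ has an endpoint in $B_i$ and $\phi(v)\leq j<\phi(u)$,}\\
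\phantom{-}0 & \text{otherwise.}
\end{cases}
\]
Reversing $e$ changes the sign, so this defines an $R$-linear map
$c_{ij}\colon C_1(\Lambda)\to R$. It counts, with signs, the crossings of
height $j+\frac12$ by edges meeting $B_i$. (On a loop, one can picture it as
a winding number of the image under the map $v\mapsto(d(v,p),\phi(v))$ to the
plane.) For a loop $\ell$, let
\[
W(\ell)=\{(i,j) : c_{ij}(\ell)\neq0\}.
\]

We first bound $W(\gamma)$ from below. Only $\tau$ contributes to
$c_{ij}(\gamma)$. As $\phi$ strictly increases along $\tau$, each edge of
$\tau$ crosses some height $j+\frac12$ upwards, and no other edge of $\tau$
crosses that height. The first $i$ edges on each side of $p$ meet $B_i$, so
$c_{ij}(\gamma)=1$ for at least $2i$ values of $j$. Since $1\neq0$ in $R$,
\begin{equation}\label{eq:lower}
\#W(\gamma)\geq\sum_{i=1}^r2i\geq r^2.
\end{equation}

Now let $\ell$ be a loop of length at most $L$, and let $(i,j)\in W(\ell)$.
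Then $\ell$ crosses height $j+\frac12$ and has a vertex in $B_i$. It also has
a vertex outside $B_i$, since otherwise all its crossings of that height
would be counted, and they would cancel. The vertices of $\ell$ are within
$L/2$ of one another, so there are at most $L/2$ possibilities for $i$ and at
most $3L/2$ for $j$. Therefore
\begin{equation}\label{eq:upper}
\#W(\ell)\leq L^2.
\end{equation}

By hypothesis, $\gamma=\sum_{k=1}^m a_k\ell_k$ with $a_k\in R$,
$|\ell_k|\leq L$ and $m\leq28Kr$. The maps $c_{ij}$ are linear, so
$W(\gamma)\subseteq\bigcup_kW(\ell_k)$. Combining \eqref{eq:lower} and
\eqref{eq:upper} gives $r^2\leq 28KrL^2$, that is, $r\leq28KL^2$.
\end{proof}

\begin{remark}
Suppose only that every loop of length at most $n$ is an $R$-linear
combination of at most $A(n)$ loops of length at most $L$. The same proof
gives $r^2\leq L^2A(28r)$, which bounds $r$ whenever $A(n)=o(n^2)$. So a
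subquadratic inequality already implies hyperbolicity. Compare
\cite[Section 5]{BKV}, where this is deduced for groups from Bowditch's
theorem \cite{Bow}.
\end{remark}

The subgroup theorem follows at once.

\begin{theorem}[{\cite{BKV}}]\label{thm:main}
Let $R$ be a non-zero unital ring and $G$ a hyperbolic group with
$\cd_R(G)\leq 2$. A subgroup of $G$ is hyperbolic precisely when it is of
type $\FP_2(R)$.
\end{theorem}

\begin{proof}
If $H<G$ is of type $\FP_2(R)$, then it is finitely generated, and its Cayley
graph is hyperbolic by Proposition~\ref{prop:subgroup} and
Theorem~\ref{thm:slim}. Conversely, a hyperbolic group is finitely presented
by (F1). The cellular chain complex of the universal cover of a finite
presentation complex shows that it is of type $\FP_2(R)$.
\end{proof}

\begin{thebibliography}{HMP16}
\small

\bibitem[AMP21]{AMP}
S.~Arora and E.~Mart\'inez-Pedroza,
\emph{Subgroups of word hyperbolic groups in rational dimension 2},
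Groups Geom. Dyn. \textbf{15} (2021), 83--100.

\bibitem[BKV25]{BKV}
S.~Bader, R.~Kropholler and V.~Vankov,
\emph{Subgroups of word hyperbolic groups in dimension 2 over arbitrary
rings}, with an appendix by S.~Bader,
J. Lond. Math. Soc. \textbf{112} (2025), e70230; arXiv:2405.19866.

\bibitem[Bon96]{Bonk}
M.~Bonk,
\emph{Quasi-geodesic segments and Gromov hyperbolic spaces},
Geom. Dedicata \textbf{62} (1996), 281--298.

\bibitem[Bow95]{Bow}
B.~H. Bowditch,
\emph{A short proof that a subquadratic isoperimetric inequality implies a
linear one}, Michigan Math. J. \textbf{42} (1995), 103--107.

\bibitem[Bra99]{Brady}
N.~Brady,
\emph{Branched coverings of cubical complexes and subgroups of hyperbolic
groups}, J. London Math. Soc. \textbf{60} (1999), 461--480.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

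\bibitem[Bro82]{Brown}
K.~S. Brown,
\emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[Ger96]{Ger}
S.~M. Gersten,
\emph{Subgroups of word hyperbolic groups in dimension 2},
J. London Math. Soc. \textbf{54} (1996), 261--283.

\bibitem[HMP16]{HMP}
R.~G. Hanlon and E.~Mart\'inez-Pedroza,
\emph{A subgroup theorem for homological filling functions},
Groups Geom. Dyn. \textbf{10} (2016), 867--883.

\bibitem[IMM23]{IMM}
G.~Italiano, B.~Martelli and M.~Migliorini,
\emph{Hyperbolic 5-manifolds that fiber over $S^1$},
Invent. Math. \textbf{231} (2023), 1--38.

\bibitem[KK21]{KK}
D.~Kielak and P.~Kropholler,
\emph{Isoperimetric inequalities for Poincar\'e duality groups},
Proc. Amer. Math. Soc. \textbf{149} (2021), 4685--4698; arXiv:2008.07812.

\bibitem[MM99]{MM}
H.~A. Masur and Y.~N. Minsky,
\emph{Geometry of the complex of curves I: Hyperbolicity},
Invent. Math. \textbf{138} (1999), 103--149.

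\bibitem[PV22]{PV}
N.~Petrosyan and V.~Vankov,
\emph{Hyperbolicity and bounded-valued cohomology}, arXiv:2211.15575.

\bibitem[Rip82]{Rips}
E.~Rips,
\emph{Subgroups of small cancellation groups},
Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\end{thebibliography}

\end{document}
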